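# Lang's question on torsion points of abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an abelian variety $A$ over a number field $K$, let $N(A)$ be the largest integer dividing almost all the numbers $\#A(\mathbf F_{\mathfrak p})$, and let $T(A)$ be the largest order of the rational torsion in the isogeny class of $A$. Lang asked whether $N(A)=T(A)$. Katz proved this for elliptic curves, and showed that for surfaces the two numbers have the same prime factors. We prove that for abelian surfaces $N(A)/T(A)$ is bounded explicitly in terms of $[K:\mathbf Q]$ alone. We also prove that $N(A)$ divides $T(A)^2$ up to an absolutely bounded power of $2$, and that the exponent $2$ is optimal. Over $\mathbf Q$, Lang's question has a positive answer for surfaces at all powers of all primes $\ell\ge17$. Finally, we determine all dimensions and moduli for which the answer is always positive.

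## 1. Introduction

Let $A$ be an abelian variety of dimension $g$ over a number field $K$. Let $N(A)$ be the largest integer dividing $\#A(\mathbf F_{\mathfrak p})$ for a set of primes $\mathfrak p$ of density one. Let $T(A)$ be the least common multiple of the numbers $\#A'(K)_{\rm tors}$, for $A'$ isogenous to $A$ over $K$. It is attained by a single $A'$, and it divides $N(A)$. Lang asked whether $m\mid N(A)$ implies $m\mid T(A)$.

### Previous results

- Katz [K] proved that $N(A)=T(A)$ for elliptic curves, and that $N(A)$ and $T(A)$ have the same prime factors for surfaces. For $g\ge3$ he gave counterexamples at every odd prime.
- Cullinan [C2] showed that for $m=2$ the answer is positive if $g=3$ and negative if $g\ge4$. See also [C1, CZ] for prime moduli.
- Serre found a surface with $4\mid N(A)$ and $4\nmid T(A)$. His example is described by Cullinan and Yelton [CY], who studied the modulus $\ell^2$ for every prime $\ell$.
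- The positive results for prime powers known to me all concern two-dimensional representations. See Ophir and Weiss [OW], and the recent work of Alessandrì and Coppola [AC] on varieties of $\mathrm{GL}_2$-type.

To my knowledge, no upper bound for $N(A)$ in terms of $T(A)$ was known for general abelian surfaces, even over $\mathbf Q$.

### New results

Write $\omega$ for the cyclotomic character modulo $\ell$.

**Theorem 1.** *Let $A$ be an abelian surface over a number field $K$ of degree $d$.*

*(a) We have $N(A)/T(A)\le(4\cdot6^d)^8$.*

*(b) $N(A)$ divides $2^c\,T(A)^2$, where $c$ is an absolute constant. If no surface isogenous to $A$ has three independent $K$-rational points of order $2$, then $N(A)$ divides $T(A)^2$.*

*(c) If a prime $\ell$ divides $N(A)/T(A)$, then*
$$[K(\zeta_\ell):K]\le2\qquad\text{or}\qquad A[\ell]^{\rm ss}\cong\omega^{-1}\oplus1\oplus\omega\oplus\omega^2 .$$
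*Moreover $\ell\le24d+1$. If $K=\mathbf Q$ then $\ell\le13$, and $\ell\le3$ if in addition $A$ is semistable at $\ell$.*

*(d) If $m$ is prime to $6$ and $K$ contains the $m$-th roots of unity, then $m\mid N(A)$ implies $m\mid T(A)$.*

Part (a) is unconditional, although no bound for $T(A)$ in terms of $d$ is known. It shows that the uniform boundedness conjecture for torsion on abelian surfaces is equivalent to the uniform boundedness of $N(A)$.

The examples in §7 show that the bound in (a) must depend on $d$, that the exponent in (b) cannot be lowered, and that both alternatives in (c) are needed. One of them is a surface over $\mathbf Q$ with $T(A)=6$ and $N(A)=36$. I do not know whether one can take $c=0$, or whether $\ell=5,7,11,13$ can occur over $\mathbf Q$.

Parts (a) and (c) come from a theorem valid in every dimension.

**Theorem 2.** *Let $A$ be an abelian variety of dimension $g$ over a number field $K$.*

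*(a) If $\bigwedge^iA[\ell]$ has no trivial composition factor for any odd $i\ge3$, then $\ell\nmid N(A)/T(A)$.*

*(b) Let $\mathfrak q$ be a prime of norm $q$ at which $A$ has potential toric rank at most $2$. Then the prime-to-$q$ part of $N(A)/T(A)$ is at most $(4q^g)^{4^{g-1}}$.*

For $g=1$ the hypothesis in (a) is empty, and we recover Katz's theorem. For toric rank $3$ there is no bound in terms of $g$ and $q$ (Example 7.3).

**Theorem 3.** *Let $m\ge2$. The implication $m\mid N(A)\Rightarrow m\mid T(A)$ holds for all $g$-dimensional abelian varieties over all number fields if and only if $g=1$, or $g=2$ and $m$ is squarefree, or $(g,m)=(3,2)$.*

The positive cases are due to Katz and Cullinan. The cases $g\ge3$, $m=2^e\ge4$ were left open in [CY].

Theorem 1(d) contradicts part (c) of the main theorem of [CY] (arXiv version), which lists counterexamples modulo $\ell^2$ inside $\mathrm{Sp}_4$ for every odd $\ell$. Remark 6.2 locates the problem. The conclusion of [CY], that the answer is negative for the modulus $\ell^2$, is nevertheless correct by Theorem 3.

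### Method

If $\ell^n\mid N(A)$, then the even and odd exterior powers of the Tate module have congruent characteristic polynomials modulo $\ell^n$. Modulo $\ell$, I believe this comparison goes back to [K]. Amitsur's formula [Am] extends the congruence to the group ring, and a Pfaffian version, in the spirit of [Lo], lets us take its square root.

To pass from determinants to lattices, we treat the search for torsion as an optimization over pairs of lattices, as in the theory of noncommutative rank [FR, H]. We then use the structure of small spaces of singular matrices. Such spaces are classified in [At, EH]; we prove what we need.

## 2. Lattices and spaces of matrices

Fix a prime $\ell$, with valuation $v$. Let $\mathcal O$ be the ring of integers of the maximal unramified extension of $\mathbf Q_\ell$. Its residue field is infinite. Hence the least valuation of a polynomial at points with coordinates in $\mathcal O$ equals the least valuation of its coefficients.

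Let $V$ be a $\mathbf Q_\ell$-vector space of dimension $D$. For lattices $L,M\subset V$ put $[L:M]=v(\det u)$, where $uL=M$. For a finitely generated $\mathbf Z_\ell$-module $J\subset\operatorname{End}V$, put
$$t(J)=\sup\{[L:M]: JL\subset M\},\qquad \nu(J)=\min\{v(\det x):x\in J\otimes\mathcal O\}.$$
Clearly $t(J)\le\nu(J)$.

Let $G\subset\mathrm{GL}(V)$ be compact, and assume that
$$n=\min_{h\in G}v(\det(h-1))$$
is finite. Let $R=\mathbf Z_\ell[G]$, let $I$ be its augmentation ideal, and let $\dagger$ be the anti-involution with $h^\dagger=h^{-1}$. For a continuous representation $W$ of $G$, let $I_W$ be the image of $I$ in $\operatorname{End}W$, and put $\nu(W)=\nu(I_W)$. Put $t=t(I_V)$. Then
$$t\le\nu(V)\le n,\qquad \nu(W\oplus W')=\nu(W)+\nu(W'),\tag{2.1}$$
where the equality is Gauss's lemma.

Replacing $(L,M)$ by $(RL,IL)$ shows that $t$ is attained by stable lattices $M\subset L$ with trivial action on $L/M$. We call such a pair *optimal*.

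If $V=V_\ell(A)$ and $G$ is the image of Galois, then
$$n=v(N(A)),\qquad t=v(T(A)).$$
This is Katz's reformulation of the problem. The first equality is Chebotarev's theorem. For the second, the stable lattices $M$ are the Tate modules of the isogenous varieties $A'$, and $A'(K)[\ell^\infty]=(V/M)^G$.

Now let $E,E'$ be vector spaces of dimension $D$ over a field $k$. Call a subspace $\Phi\subset\operatorname{Hom}(E,E')$ *semistable* if $\dim\Phi U\ge\dim U$ for every subspace $U\subset E$. Equivalently, in no bases do its members have a common $a\times b$ block of zeros with $a+b>D$. Semistability passes to the transposed space, and to the square diagonal blocks of a block triangular space.

**Lemma 2.1.** *(i) For any $\Phi$, there is a largest subspace $U$ maximizing $\dim U-\dim\Phi U$. If $k$ is perfect and $\Phi$ is semistable, so is $\Phi\otimes\bar k$.*

*(ii) If $(L,M)$ attains $t(J)$, then the image $\Phi$ of $J$ in $\operatorname{Hom}(L/\ell L,M/\ell M)$ is semistable.*

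*Proof.* (i) We have $\Phi(U_1+U_2)=\Phi U_1+\Phi U_2$ and $\Phi(U_1\cap U_2)\subset\Phi U_1\cap\Phi U_2$. So a sum of maximizers is a maximizer. Over $\bar k$ the largest maximizer is Galois stable, and hence is defined over $k$.

(ii) Let $L'\subset L$ and $M'\subset M$ be the preimages of $U$ and $\Phi U$. Then $JL'\subset M'$ and $[L':M']=[L:M]+\dim U-\dim\Phi U$. ∎

**Lemma 2.2.** *Let $k$ be algebraically closed and $1\le D\le4$. Suppose that $\Phi$ is semistable and has no invertible element. Then $D\ge3$, and a general element of $\Phi$ has rank $D-1$. After transposing $\Phi$ if necessary, there are a subspace $U\subset E$ of dimension at least $3$, a linear surjection $u:\Phi\to U$ and a linear map $p:\bigwedge^2U\to E'$ such that*
$$Xy=p(u(X)\wedge y)\qquad(X\in\Phi,\ y\in U).$$

*Proof.* Let $X_0\in\Phi$ have maximal rank $\rho$. Then $\Phi(\ker X_0)\subset\operatorname{im}X_0$, since otherwise some $X_0+sY$ would have larger rank. So $D-\rho\le\rho$. Thus $\rho=D-1$ or $(D,\rho)=(4,2)$.

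Suppose $\rho=D-1$. The adjugate of the generic element $X$ is a matrix of rank one, whose entries are forms of degree $D-1$. By unique factorization,
$$\operatorname{adj}X=f(X)\,u(X)\,w(X),$$
where $f$ is a form, $u$ is a column of coprime forms and $w$ is a row of coprime forms. We have $Xu(X)=0$ and $w(X)X=0$. By semistability neither $u$ nor $w$ is constant. Hence $D\ge3$, and one of them, say $u$, is linear.

Put $U=u(\Phi)$. The bilinear map $(X,Y)\mapsto Xu(Y)$ is alternating and vanishes when $u(Y)=0$. It therefore descends to a map $p$ on $\bigwedge^2U$. Semistability gives $0<\dim U\le\dim\bigwedge^2U$, so $\dim U\ge3$.

In particular, a semistable space with $D\le2$ contains an invertible element. If $(D,\rho)=(4,2)$, then $\Phi$ is block triangular with two semistable $2\times2$ blocks. Its general element is then invertible, a contradiction. ∎

Lemmas 2.1 and 2.2 give
$$t(J)=\nu(J)\qquad\text{whenever } D\le2.\tag{2.2}$$

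**Lemma 2.3.** *(i) Let $e\in\operatorname{End}V$ be an idempotent of rank at most $2$, and view $eI_Ve$ inside $\operatorname{End}(eV)$. Then $\nu(eI_Ve)\le t$.*

*(ii) Let $y\in I_V$ satisfy $V=\ker y\oplus\operatorname{im}y$ and $\dim\ker y\le2$. Then $\nu(V)\le t+v(\det(y\mid\operatorname{im}y))$.*

*Proof.* (i) Let $L_0,M_0\subset eV$ be lattices with $eIL_0\subset M_0$. Choose a stable lattice $L_1\subset V$ so small that $eL_1\subset M_0$, and put $L=RL_0+L_1$. Then $eL\supset L_0$ and $eIL\subset M_0$. Since $L/IL$ surjects onto $eL/eIL$, we get $t\ge[L_0:M_0]$. Now apply (2.2).

(ii) Let $e$ be the projection onto $\ker y$ along $\operatorname{im}y$. The coefficient of $s^{\operatorname{rank}y}$ in $\det(x+sy)$ is $\det(y\mid\operatorname{im}y)\det(exe\mid eV)$. Apply (i). ∎

The *constituents* of a representation $W$ are the composition factors of the reduction of a stable lattice.

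**Lemma 2.4.** *Some $x\in I$ acts as the identity on every nontrivial constituent of $W$. For any such $x$, the limit $y=\lim x^{j!}$ in $\operatorname{End}W$ is an idempotent of $I_W$, and $\dim\ker y$ is the multiplicity of the trivial constituent. In particular, $\nu(W)=0$ if $W$ has no trivial constituent.*

*Proof.* Nonisomorphic finite simple $R$-modules have distinct maximal two-sided ideals as annihilators. The Chinese remainder theorem gives an element acting as $0$ on the trivial module $\mathbf F_\ell$ and as $1$ on the nontrivial constituents. Subtracting its augmentation gives $x$. The remaining statements follow because $I_W$ is closed and the eigenvalues of $x$ reduce to $0$ and $1$ with the stated multiplicities. ∎

## 3. The exterior power congruence

Let $W^+$ and $W^-$ be the sums of the even and odd exterior powers of $V$. The group ring acts on them by linear extension of the action of $G$.

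We use Amitsur's formula [Am]. For square matrices $y_1,\dots,y_r$,
$$\det\Big(1-s\sum_i y_i\Big)=\prod_w\det\big(1-s^{|w|}y_w\big).\tag{3.1}$$
Here $w$ runs over the words in $1,\dots,r$ that are not proper powers, taken up to rotation, and $y_w$ is the corresponding product. In characteristic zero, (3.1) follows by taking logarithms and expanding traces.

**Proposition 3.1.** *For every $x\in R\otimes\mathcal O$,*
$$\det(1-sx\mid W^+)\equiv\det(1-sx\mid W^-)\pmod{\ell^n}.\tag{3.2}$$
*Consequently*
$$n\le\sum_{i\text{ odd}}\nu\big(\textstyle\bigwedge^iV\big).\tag{3.3}$$

*Proof.* For variables $\alpha_1,\dots,\alpha_D$ put $\alpha_S=\prod_{j\in S}\alpha_j$. The symmetric polynomial
$$\prod_{|S|\text{ even}}(1-s\alpha_S)-\prod_{|S|\text{ odd}}(1-s\alpha_S)$$
vanishes when any $\alpha_j$ is $1$. So it is $\prod_j(\alpha_j-1)$ times a symmetric polynomial with coefficients in $\mathbf Z[s]$. This proves (3.2) for $x=\lambda h$ with $\lambda\in\mathcal O$ and $h\in G$. Products of such elements have the same form, so (3.1) gives (3.2) in general.

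If $x\in I\otimes\mathcal O$, then $x$ kills $\bigwedge^0V$. The top coefficient of (3.2) then gives $\det(x\mid W^-)\equiv0\pmod{\ell^n}$. Together with (2.1), this is (3.3). ∎

**Proof of Theorem 2(a).** By Lemma 2.4 and (3.3), $n\le\nu(V)$. The trivial constituent occurs at most twice in $V$, since it does not occur in $\bigwedge^3V$. Lemma 2.3(ii), applied to the idempotent of Lemma 2.4, gives $\nu(V)\le t$. ∎

We next use the following result of Grothendieck [G, §§2–4, especially 4.3].

> **(F)** Let $\gamma$ be an arithmetic Frobenius element in a decomposition group at a prime of norm $q$, where $A$ has potential toric rank $\tau$. For $\ell\nmid q$, the characteristic polynomial of $\gamma$ on $V_\ell(A)$ has integer coefficients independent of $\ell$. It has $\tau$, $2g-2\tau$ and $\tau$ roots of absolute value $1$, $\sqrt q$ and $q$, respectively. The roots of absolute value $1$ are the eigenvalues on a quotient of $V_\ell(A)$ on which $\gamma$ has finite order.

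**Proof of Theorem 2(b).** Let $\alpha_1,\dots,\alpha_{2g}$ be the eigenvalues of $\gamma$, and put
$$B=\prod_{\alpha_j\ne1}(\alpha_j-1)\prod_{|S|\ge3\text{ odd}}(\alpha_S-1)\in\mathbf Z .$$
Since $\tau\le2$, we have $|\alpha_S|>1$ whenever $|S|\ge3$. Hence $B\neq0$.

Let $\ell\nmid q$. By (F), Lemma 2.3(ii) applies to $y=\gamma-1$. Also $\nu(\bigwedge^iV)\le v(\det(\gamma-1\mid\bigwedge^iV))$. So (3.3) gives $n\le t+v(B)$. Thus the prime-to-$q$ part of $N(A)/T(A)$ divides $B$. Finally,
$$|B|\le\prod_{|S|\text{ odd}}2|\alpha_S|=(4q^g)^{4^{g-1}}.\qquad∎$$

**Proof of Theorem 1(a).** A surface has potential toric rank at most $2$ at every prime. Apply Theorem 2(b) at a prime above $2$ and at a prime above $3$. This gives
$$N(A)/T(A)\le(4\cdot2^{2d})^4(4\cdot3^{2d})^4=(4\cdot6^d)^8.\qquad∎$$

## 4. The square bound

In this section $D=4$ and $G\subset\mathrm{GSp}(V)$, with multiplier $\mu$. We do not assume that $G$ preserves a self-dual lattice. We have $V^\vee\cong V\otimes\mu^{-1}$ and $\bigwedge^3V\cong V\otimes\mu$.

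In dimension four $\nu(V)$ can exceed $t$. We therefore use $2\times2$ matrices over $I$.

**Proposition 4.1.** *For $a,b,c\in I\otimes\mathcal O$ put*
$$x=\begin{pmatrix}a&b-b^\dagger\\c-c^\dagger&a^\dagger\end{pmatrix}.$$
*Then $\det(x\mid V\oplus V)\equiv0\pmod{\ell^n}$.*

*Proof.* Put $\widetilde W^\pm=W^\pm\otimes\mu^{-1}$. Congruence (3.2) holds for these twists too. We have $\widetilde W^-\cong V^\vee\oplus V$. The wedge product gives $\widetilde W^+$ an invariant nondegenerate symmetric form. The symplectic form gives a nonzero invariant vector in $\bigwedge^2V\otimes\mu^{-1}\subset\widetilde W^+$.

For a representation $W$, write $P_W=\det(1-sx\mid W\oplus W)$.

*Step 1: the polynomials $P_{\widetilde W^\pm}$ have congruent square roots.* Let $\sigma$ be the anti-involution of $M_2(\mathcal O[G])$ given by $\sigma(h\otimes C)=h^{-1}\otimes\operatorname{adj}C$. We can write
$$x=\sum_i\big(y_i+\sigma(y_i)\big),$$
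where each $y_i$ has the form $\lambda h\otimes E_{jk}$, with $\lambda\in\mathcal O$, $h\in G$ and $E_{jk}$ a matrix unit.

Apply (3.1) with distinct letters $i$ and $\bar\imath$ for $y_i$ and $\sigma(y_i)$. Each $y_w$ again has the form $\lambda h\otimes E_{jk}$. Its factor in $P_W$ is $\det(1-s^{|w|}\lambda h\mid W)$ if $j=k$, and is $1$ otherwise.

Let $\bar w$ be obtained by reversing $w$ and exchanging each $i$ with $\bar\imath$. Then $y_{\bar w}=\sigma(y_w)$. So $w$ and $\bar w$ contribute equal factors when $W$ is self-dual.

Suppose that $\bar w$ is a rotation of $w$. Then a reflection of the cycle of positions exchanges each letter with its partner. It fixes no position, so it swaps two adjacent positions. Since $y_i\sigma(y_i)=\sigma(y_i)y_i=0$, the factor of $w$ is $1$.

Taking one factor from each pair $w\ne\bar w$, we obtain power series $Q_\pm\in1+s\mathcal O[[s]]$ with $Q_\pm^2=P_{\widetilde W^\pm}$. By (3.2), applied to each factor, $Q_+\equiv Q_-\pmod{\ell^n}$.

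*Step 2: identifying the square roots.* Equip $\mathcal O^2$ with the determinant form. Then $V^\vee\otimes\mathcal O^2$ is dual to $V\otimes\mathcal O^2$, and transposition is $\sigma$. As $\sigma(x)=x$, we get $P_{V^\vee}=P_V$. Hence $Q_-=P_V$.

Similarly, $x$ is self-adjoint on the $16$-dimensional symplectic space $\widetilde W^+\otimes\mathcal O^2$. So $P_{\widetilde W^+}$ is the square of a polynomial, namely a Pfaffian. It has degree at most $14$, because $x$ kills the two copies of the invariant vector. Hence $Q_+$ is a polynomial of degree at most $7$.

Comparing the coefficients of $s^8$ in $Q_+$ and $Q_-$ proves the proposition. ∎

We now show that these determinants detect $t$. Over a commutative ring $k$, consider a matrix $\iota\in M_4(k)$ and a submodule $\Psi\subset M_4(k)^2$, with first projection $\Phi$. Write $\Phi\iota\Phi$ for the span of the products $X\iota Y$ with $X,Y\in\Phi$. Call $(\Psi,\iota)$ *admissible* if

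- $\Psi$ is stable under $(X,X')\mapsto(X',X)$;
- $\Phi\iota\Phi\subset\Phi$;
- $X+X'\in\Phi\iota\Phi$ for all $(X,X')\in\Psi$.

For three elements $(X,X'),(Y,Y'),(Z,Z')$ of $\Psi$, put
$$\Delta=\det\begin{pmatrix}X&Y-Y'\\Z-Z'&X'\end{pmatrix}.$$

**Proposition 4.2.** *Let $(\Psi,\iota)$ be admissible over an algebraically closed field $k$, with $\Phi$ semistable. If $\operatorname{char}k\ne2$ or $\operatorname{rank}\iota\ge2$, then $\Delta$ is not identically zero on $\Psi^3$.*

*Proof.* If $\Phi$ contains an invertible element, take $(X,X')$ general and the other two pairs zero. Otherwise apply Lemma 2.2. The statement is invariant under transposition, so we may assume that we have $U,u,p$ as in that lemma. View $\iota$ as a map $E'\to E$. Put $U'=\Phi U=p(\bigwedge^2U)$. By semistability $\dim U'=\dim U$, and $p$ is injective if $\dim U=3$.

*Step 1: $\iota U'=0$, and $u$ vanishes on $\Phi\iota\Phi$.* For $X,Y\in\Phi$ we have
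$$Y\,u(X\iota Y)=-X\iota Y\,u(Y)=0.$$
For general $Y$ the kernel of $Y$ is spanned by $u(Y)$. So the linear maps $Y\mapsto u(X\iota Y)$ and $u$ are proportional at a general point. As $u$ has rank at least $2$, it follows that $u(X\iota Y)=\theta(X)u(Y)$ for a linear form $\theta$ on $\Phi$. Therefore $X\iota$ acts on $U'$ as the scalar $\theta(X)$.

Suppose $\theta\ne0$. If $\dim U=4$, then any $X$ with $\theta(X)\ne0$ is invertible, a contradiction. If $\dim U=3$, then $\iota$ is injective on $U'$. Choose $X$ with $\theta(X)=0$ and $u(X)\ne0$. It has rank $2$ on $U$, yet it kills the three-dimensional space $\iota U'$, again a contradiction.

Hence $\theta=0$. So $\Phi\iota U'=0$, and semistability gives $\iota U'=0$. In particular $\operatorname{rank}\iota\le1$, so by hypothesis $\operatorname{char}k\ne2$. Also $u(X')=-u(X)$ for $(X,X')\in\Psi$.

*Step 2: $p$ is injective on $\bigwedge^2H$ for some three-dimensional $H\subset U$.* We may assume $\dim U=4$. Then $\ker p$ defines a line in $\mathbf P(\bigwedge^2U)$. Either this line meets the Plücker quadric in at most two points, or it parametrizes a pencil of planes with a common nonzero vector. In both cases a general $H$ contains none of the corresponding planes. Since every element of $\bigwedge^2H$ is decomposable, this $H$ works.

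*Step 3: the determinant.* Put $H'=p(\bigwedge^2H)$ and $\Psi_H=\{(X,X')\in\Psi:u(X)\in H\}$. The space $\Psi_H$ is stable under the swap, and its matrices map $H$ into $H'$. So on $\Psi_H^3$ we have $\Delta=\Delta_1\Delta_2$ up to a nonzero constant, where $\Delta_1$ is the determinant of $H^2\to H'^2$ and $\Delta_2$ is that of $(E/H)^2\to(E'/H')^2$. It suffices to show that each is a nonzero polynomial.

The images of the matrices $X$ occurring in $\Psi_H$ span $E'$. If $H=U$, this is semistability. If $U=E$, it follows from $H\wedge U=\bigwedge^2U$. So the maps $E/H\to E'/H'$ induced by $X$ and by $X'$ are nonzero linear forms on $\Psi_H$. Taking the other two pairs zero shows that $\Delta_2\ne0$.

On $H^2$ the matrix acts by
$$(y,z)\longmapsto\big(p(a\wedge y+b\wedge z),\ p(c\wedge y-a\wedge z)\big),$$
where $a=u(X)$, $b=2u(Y)$ and $c=2u(Z)$. Choose $a,b,c$ to be a basis of $H$, and suppose that $(y,z)$ is in the kernel. The first component gives $y=\alpha a+\beta b$ and $z=\beta a+\delta b$ for some scalars $\alpha,\beta,\delta$. The second gives
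$$\alpha\,c\wedge a+\beta\,c\wedge b-\delta\,a\wedge b=0.$$
So $y=z=0$, and $\Delta_1\ne0$. ∎

**Proof of Theorem 1(b).** Choose an optimal pair $M\subset L$, and bases of both lattices. Let $\iota$ be the matrix of the inclusion $M\to L$. For $a\in I$, let $\varphi(a)$ be the matrix of $a:L\to M$. Then $\varphi(ab)=\varphi(a)\iota\varphi(b)$. Moreover $a+a^\dagger\in I^2$, because
$$(h-1)+(h^{-1}-1)=-(h-1)(h^{-1}-1).$$
Put $\Psi=\{(\varphi(a),\varphi(a^\dagger)):a\in I\}$. Then $(\Psi,\iota)$ is admissible over $\mathbf Z_\ell$, and $\Phi$ has semistable reduction by Lemma 2.1.

Let $\kappa$ be the least valuation of $\Delta$ on $(\Psi\otimes\mathcal O)^3$. For $x$ as in Proposition 4.1, $\det(x\mid V\oplus V)=(\det\iota)^2\Delta$. Hence
$$n\le2t+\kappa.$$
Proposition 4.2 over $\overline{\mathbf F}_\ell$ gives $\kappa=0$, unless $\ell=2$ and $\iota$ has rank at most $1$ modulo $2$. In that case $L/M$ contains $(\mathbf Z/2)^3$, so an isogenous surface has three independent rational points of order $2$.

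It remains to bound $\kappa$ by an absolute constant when $\ell=2$. Every $\Psi$ can be generated by $32$ elements. Let $\mathcal X$ be the set of all tuples $(\iota,\psi_1,\dots,\psi_{32})$ over $\mathbf Z_2$ for which the span $\Psi$ of the $\psi_i$ gives an admissible pair and $\Phi$ has semistable reduction.

Admissibility amounts to finitely many conditions, each saying that a continuously varying vector lies in the $\mathbf Z_2$-span of finitely many others. Such conditions are closed, since $\mathbf Z_2$ is compact. The condition on the reduction is open and closed. So $\mathcal X$ is compact.

At each point of $\mathcal X$, the space $\Phi\otimes\mathbf Q_2$ is semistable. Indeed, if $\dim\Phi U<\dim U$, then intersecting $U$ and $\Phi U$ with $\mathbf Z_2^4$ and reducing would contradict semistability modulo $2$. So Proposition 4.2 applies over $\overline{\mathbf Q}_2$. It shows that $\Delta$, written as a polynomial in $96$ coordinates, is nonzero. The largest absolute value of its coefficients is thus a positive continuous function on $\mathcal X$. It is therefore at least $2^{-c}$ for some $c$, and $\kappa\le c$. ∎

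## 5. The exceptional primes

**Proof of Theorem 1(c).** Suppose $\ell\mid N(A)/T(A)$. By Theorem 2(a), $\bigwedge^3V\cong V\otimes\mu$ has a trivial constituent. So $\omega^{-1}$ is a constituent of $V$. By Theorem 1(b), $\ell\mid T(A)$. So $1$ is a constituent, and by duality so is $\omega$. If $\omega^2\ne1$, these three characters are distinct. As the determinant is $\omega^2$, the fourth constituent is then $\omega^2$. This proves the first assertion.

Suppose that $A$ becomes semistable over an extension of a completion of $K$ above $\ell$, with absolute ramification index $e$. Then the composition factors of $A[\ell]$ under inertia extend to finite flat group schemes [G]. Let $\theta$ be the fundamental character of order $\ell-1$. By [R, Corollaire 3.4.4], a one-dimensional factor is $\theta^j$ with $0\le j\le e$. Also $\omega=\theta^e$ on inertia. Since $\omega^{-1}$ is a factor, $\ell-1$ divides $j+e$ for some such $j$. Hence
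$$\ell\le2e+1 .$$
If $K=\mathbf Q$ and $A$ is semistable at $\ell$, this gives $\ell\le3$.

In general, consider the finite quotient of inertia that measures the failure of semistability. It has a faithful four-dimensional representation in characteristic zero with integral characteristic polynomials [G, §4]. So its elements have order at most $12$, with no prime factor above $5$. For $\ell\ge7$ it is therefore tame, and so cyclic of order at most $12$. Thus we may take $e\le12d$, and $\ell\le24d+1$.

Finally, let $K=\mathbf Q$ and suppose $\ell\ge17$. Let $\gamma$ be a Frobenius element at $2$, and put $a_i=\operatorname{tr}\gamma^i$. By (F), $a_1$ and $a_2$ are integers of the same parity, with $|a_1|\le6$ and $|a_2|\le10$. The eigenvalues of $\gamma$ modulo $\ell$ are $\frac12,1,2,4$. So $\ell$ divides both $15-2a_1$ and $85-4a_2$. The size bounds leave only
$$(\ell,a_1,a_2)=(17,-1,0),\quad(19,-2,7),\quad(23,-4,4).$$
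The first two violate parity. In the third, $\gamma$ has characteristic polynomial $s^4+4s^3+6s^2+8s+4$, since its multiplier is $2$. This polynomial has a root in $(-1,0)$, contradicting (F). ∎

## 6. Fields containing the roots of unity

**Proposition 6.1.** *If $\ell\ge5$, $D=4$ and $G\subset\mathrm{Sp}(V)$, then $n=t$.*

*Proof.* Here $\dagger$ induces the adjoint on $\operatorname{End}V$. Take $x$ as in Lemma 2.4 for $W=V$. The set of constituents is stable under duality, so $xx^\dagger$ has the same property as $x$. Hence $y=\lim(xx^\dagger)^{j!}$ is a self-adjoint idempotent. Its kernel is a nondegenerate subspace, of dimension $r\in\{0,2,4\}$.

Note that $W^-\cong V\oplus V$, and that $W^+$ contains three copies of the trivial representation.

*Case $r=0$.* By (3.3), $n\le2\nu(V)=0$.

*Case $r=2$.* Put $e=1-y$. Let $z\in eI_Ve\otimes\mathcal O$ have trace $a$ and determinant $b$ on $eV$. The operator $y+z$ comes from $I\otimes\mathcal O$. So (3.2), rewritten for characteristic polynomials, gives
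$$(s-1)^4(s^2-as+b)^2\equiv0\pmod{(\ell^n,s^3)}.$$
Hence $a^2+2b\equiv0\pmod{\ell^n}$. Applying this to $z+z^\dagger=ae$ gives $6a^2\equiv0$. So $b\equiv0\pmod{\ell^n}$. By Lemma 2.3(i), $n\le\nu(eI_Ve)\le t$.

*Case $r=4$.* Suppose $n>t$. Take an optimal pair, and define $\iota$ and $\varphi$ as in §4. Let $\bar\iota$ and $\bar\varphi$ be their reductions. The semistable space $\Phi=\bar\varphi(I)$ is an $\mathbf F_\ell$-algebra under $X\circ Y=X\bar\iota Y$.

All constituents are trivial, so $t>0$. The image of $\bar\iota$ is therefore a stable subspace of dimension at most $3$, and $I^3$ kills it. It follows that $\bar\varphi(I^5)=0$. Since $\ell\ge5$, the Lazard correspondence [La] applies to the group $1+\Phi$: the truncated logarithm carries subgroups to Lie subalgebras of $\Phi$. Thus
$$\Lambda=\{\log(1+\bar\varphi(h-1)):h\in G\}$$
is a vector space, and it generates the algebra $\Phi$. It has the following three properties.

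1. *The determinant vanishes on $\Lambda\otimes\overline{\mathbf F}_\ell$.* Each $\bar\varphi(h-1)$ is singular because $n>t$, and hence so is each element of $\Lambda$. A polynomial of degree $4<\ell$ vanishing at all $\mathbf F_\ell$-points is zero.

2. *$\Lambda$ is semistable.* Since $G$ normalizes $\Lambda$, the largest maximizer $U$ of $\dim U-\dim\Lambda U$ is $G$-stable. As $\Phi=\Lambda+\Lambda\circ\Phi$, we get $\Lambda U=\Phi U$. This has dimension at least $\dim U$.

3. *Each element of $\Lambda$ is $\bar\varphi(a)$ for some $a\in I$ with $a^\dagger=-a$.* Put $z=(h-h^{-1})/2$. Then the truncated logarithm of $h$ is congruent to $z-z^3/6$ modulo $I^5$.

Choose a basis $(e_i)$ of $L$ such that $(\ell^{m_i}e_i)$ is a basis of the symplectic dual of $M$, with $m_1\le\dots\le m_4$. Give $M$ the dual basis. Then $\varphi(a)_{ij}=\ell^{m_i}\langle e_i,ae_j\rangle$. If $a^\dagger=-a$, the form $\langle\cdot,a\,\cdot\rangle$ is symmetric, so
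$$\varphi(a)_{ij}=\ell^{m_i-m_j}\varphi(a)_{ji}.$$
By property 3, $\Lambda$ is therefore block triangular with symmetric diagonal blocks. By properties 1 and 2, one of these blocks gives a semistable space $\Sigma$ of singular symmetric matrices over $\overline{\mathbf F}_\ell$.

Apply Lemma 2.2 to $\Sigma$, obtaining $u:\Sigma\to U$. The trilinear form $u(Z)^{\top}Xu(Y)$ is symmetric in $Y,Z$ and antisymmetric in $X,Y$, so it is zero. Thus $\Sigma U\subset U^\perp$. But $\dim U\ge3$ and $\dim U^\perp\le1$, contradicting semistability. ∎

**Proof of Theorem 1(d).** We may assume that $m=\ell^e$ with $\ell\ge5$ and $e\ge1$. Then $\mu$ has a square root with values in $1+\ell^e\mathbf Z_\ell$. Fix a stable lattice $L_1$. Let $G'\subset\mathrm{Sp}(V)$ be generated by the elements $h/\sqrt{\mu(h)}$ for $h\in G$, together with all symplectic automorphisms of $L_1$ that are trivial modulo $\ell^e$.

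The group $G'$ is compact and open, and its invariant $n$ is finite and at least $e$. By Proposition 6.1, there are $G'$-stable lattices $M\subset L$ of index $\ell^e$ with trivial action on $L/M$. The scalars $\sqrt{\mu(h)}$ also act trivially on $L/M$. Hence so does $G$. ∎

**Remark 6.2.** The two examples in [CY, §4] are the full preimages in $\mathrm{Sp}_4(\mathbf Z_\ell)$ of the groups of matrices
$$\begin{pmatrix}1&0&0&0\\0&\epsilon&0&0\\\beta&\gamma&\epsilon^{-1}&0\\0&\beta\epsilon&0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0&0&0\\\alpha&\epsilon&0&0\\0&0&\epsilon^{-1}&0\\0&0&-\alpha/\epsilon&1\end{pmatrix}$$
over $\mathbf F_\ell$. The first acts trivially on $\langle e_1,e_3,e_4\rangle/\langle e_3\rangle$, and the second on $\langle e_1,e_2,e_4\rangle/\langle e_2\rangle$. Both therefore have $t\ge2$, so neither is a counterexample modulo $\ell^2$.

## 7. Examples

By (2.1), for elliptic curves $E_1,\dots,E_g$ over $K$,
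$$T(E_1\times\dots\times E_g)\ \text{ divides }\ N(E_1)\cdots N(E_g).\tag{7.1}$$

**Proof of Theorem 3.** The positive cases are proved in [K] and [C2]. In every other case, some prime power $\ell^e$ exactly dividing $m$ falls under one of (i)–(iv) below.

By Hilbert's irreducibility theorem, there are elliptic curves $E_1,\dots,E_g$ over $\mathbf Q$ whose joint Galois image modulo $m$ consists of all tuples $(h_1,\dots,h_g)\in\mathrm{GL}_2(\mathbf Z/m)^g$ with equal determinants. Let $A=\prod E_i$. Let $K$ be the fixed field of the subgroup of tuples that are trivial modulo $m/\ell^e$ and satisfy the conditions given below.

Work over $K$ and put $n_i=v(N(E_i))$. If $h_i$ is not mentioned in the conditions, then $n_i=0$, as a matrix of determinant $1$ and trace $1$ shows. By (7.1), it suffices to arrange that $\ell^e\mid N(A)$ and $\sum n_i<e$.

*(i) $\ell$ odd, $e\ge2$, $g\ge2$.* Put $k=e-1$. Require
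$$h_1\equiv\operatorname{diag}(1,ab),\qquad h_2\equiv\operatorname{diag}(a,b)\pmod{\ell^k},\qquad a,b\in\{\pm1\}.$$
At least two of $1,ab,a,b$ equal $1$, so $\ell^{2k}\mid N(A)$, and $2k\ge e$. Taking $h_1=h_2=\operatorname{diag}(1+\ell^k,-1)$ gives $n_1\le k$. Taking $(h_1,h_2)=(1,-1)$ gives $n_2=0$.

*(ii) $\ell=2$, $e\ge2$, $g\ge2$.* Put $k=e-1$. Require that
$$h_1=\begin{pmatrix}1+2^k\alpha&\beta\\2^k\gamma&\delta\end{pmatrix},$$
and that $h_1$ and $h_2$ have the same sign in $\mathrm{GL}_2(\mathbf F_2)\cong S_3$. Then $\det(h_1-1)\equiv2^k\beta\gamma\pmod{2^{k+1}}$. If $\beta$ is odd, then $h_2$ reduces to a transposition, so $\det(h_2-1)$ is even. Hence $2^{k+1}\mid N(A)$. Taking $\beta=\gamma=1$ and $h_2=h_1$ gives $n_1=k$. Taking $h_1=1$ and $h_2\in\mathrm{SL}_2$ of order $3$ gives $n_2=0$.

*(iii) $\ell$ odd, $e=1$, $g\ge3$ (a case known from [K]).* Require $h_1,h_2,h_3$ to be scalars $\pm1$ modulo $\ell$, with product $1$. One of them is always $1$, and each can be $-1$.

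*(iv) $\ell=2$, $e=1$, $g\ge4$ (a case known from [C2]).* Fix $\rho\in\mathrm{GL}_2(\mathbf F_2)$ of order $3$. Require $h_1,\dots,h_4$ to reduce to $\rho^a,\rho^b,\rho^{a+b},\rho^{a-b}$ for some $a,b\in\mathbf Z/3$. One exponent is always zero, and each can be nonzero. ∎

In case (i) with $g=2$, Theorem 1(b) forces $v(T(A))=k$ and $v(N(A))=2k$. So the exponent $2$ is optimal, and $N(A)/T(A)$ is unbounded as $K$ varies. This example satisfies the first alternative of Theorem 1(c) but not the second.

**Example 7.1 (a surface over $\mathbf Q$ with $N=T^2$).** Let $A=E_1\times E_2$, where
$$E_1:\ y^2+xy+y=x^3+4x-6,\qquad E_2:\ y^2=x^3+5(x+1)^2 .$$
The curve $E_1$ has the points $(1,-1)$ and $(2,2)$, of orders $2$ and $3$. Direct counts give
$$\#E_1(\mathbf F_3)=\#E_1(\mathbf F_5)=6,\qquad\#E_2(\mathbf F_3)=2,\qquad\#E_2(\mathbf F_{11})=9.$$
So $N(E_1)=6$ and $N(E_2)=1$. By (7.1), $T(A)=6$.

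Let $p>7$. The discriminants are $(-28)^3$ and $-2800$, and both are $-7$ times a square. If $-7$ is a square modulo $p$, then $4\mid\#E_1(\mathbf F_p)$. Otherwise both curves have an even number of points.

The discriminant of $E_1$ is a cube, so its Galois image modulo $3$ has order prime to $3$. Hence $E_1[3]\cong\mathbf Z/3\oplus\mu_3$, and $9\mid\#E_1(\mathbf F_p)$ if $p\equiv1\pmod3$. The points $(0,\pm\sqrt5)$ give $E_2$ a rational $3$-isogeny. If $p\equiv2\pmod3$, then Frobenius has eigenvalues $1$ and $-1$ on $E_2[3]$, so both point counts are divisible by $3$.

Thus $36\mid N(A)$, and Theorem 1(b) gives $N(A)=36$. In particular, Lang's question has a negative answer over $\mathbf Q$ for $m=4$ and for $m=9$.

**Example 7.2 (the second alternative in Theorem 1(c)).** Let $\ell\ge5$. Use the symplectic basis with $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$, and put
$$X=E_{21}+E_{32}-E_{43},\qquad Y=X^\top,\qquad H=[X,Y]=\operatorname{diag}(-1,0,0,1).$$
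The matrix $\delta(u)=\operatorname{diag}(u^{-1},1,u,u^2)$ is a similitude with multiplier $u$. Conjugation by it multiplies $X$ by $u$ and $Y$ by $u^{-1}$. Hence the elements of $\mathrm{GSp}_4(\mathbf Z_\ell)$ satisfying
$$h\equiv\delta(u)\exp\big(\ell aX+\ell bY+\ell^2cH\big)\pmod{\ell^3},\qquad u\in\mathbf Z_\ell^\times,\quad a,b,c\in\mathbf Z_\ell,$$
form an open subgroup $G$.

Write $1-\delta(u)^{-1}=\operatorname{diag}(d_1,0,d_3,d_4)$. Expanding along the second row gives
$$\det(h-1)\equiv u^2\ell^2ab\,d_4\,(d_1d_3-d_1-d_3)\pmod{\ell^3}.$$
This vanishes, since $d_1=1-u$ and $d_3=1-u^{-1}$. So $n\ge3$.

On the other hand, $x=(\exp(\ell X)-1)(\exp(\ell Y)-1)\in I_V$ has $(2,2)$ entry of valuation $2$. The coefficient of $s^3$ in $\det(x+s(\delta(2)-1))$ then has valuation $2$. So $t\le\nu(V)\le2$.

To realize $G$, take a surface over $\mathbf Q$ with $\ell$-adic image $\mathrm{GSp}_4(\mathbf Z_\ell)$ and pass to the fixed field $K$ of $G$, as in [CY, §1.2]. Then $\ell\mid N(A)/T(A)$, although $[K(\zeta_\ell):K]=\ell-1$.

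**Example 7.3 (toric rank three).** Fix a prime $q$, and let $\ell\ne q$ be any odd prime. Choose $E/\mathbf Q$ that over $\mathbf Q_q$ is a Tate curve whose parameter is an $\ell$-th power. This is possible because the condition is $q$-adically open. Then $E$ has a point of order $\ell$ over a number field $K\subset\mathbf Q_q$, and $K$ has a prime of norm $q$.

Let $A$ be the product of the twists of $E_K$ by quadratic characters $\chi_1,\chi_2,\chi_1\chi_2$, none equal to $1$ or $\omega$. Every Galois element has the eigenvalue $1$ on $A[\ell]$, but there is no trivial constituent. So $\ell\mid N(A)/T(A)$. As $\ell$ is arbitrary, Theorem 2(b) has no analogue for toric rank $3$.
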